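\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UD}{\mathbb D}
\newcommand{\UC}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\pp}{\mathbf p}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Loewner Theory in arbitrary connectivity]{Loewner Theory in domains of arbitrary connectivity: evolution families and differential equations}
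\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk identified evolution families over a system of annuli with semicomplete weak holomorphic vector fields and found an integral representation for these fields. We extend both results to hyperbolic plane domains of any connectivity, finite or infinite, which may change in time. Our description of the semicomplete fields involves conformal measures of dimension two and assumes no regularity of the domains or of their motion. For finitely connected circular domains we make it explicit by means of Poincar\'e series, and we prove that arbitrary driving measures on all the boundary circles generate a unique evolution, defined for all times. In the case of the annulus we answer a question of the same authors on the regularity required of the inner radius, and we show that the exponent in the answer is sharp.
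\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Loewner Theory in multiply connected domains}
In the unit disk $\UD$, the general form of Loewner Theory is due to Bracci, Contreras and D\'{\i}az-Madrigal~\cite{BCM1}. It rests on two facts: evolution families are the flows of semicomplete time-dependent holomorphic vector fields, and these fields are given by a formula of Berkson\,--\,Porta type.

A multiply connected domain has few self-maps near the identity, so the reference domain must be allowed to move. This idea goes back to Komatu's work on slit mappings, see e.g.~\cite{Komatu}. For a moving annulus $\{r(t)<|z|<1\}$, analogues of both facts were proved by Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite[Theorems 5.1 and 5.6]{CDG1}. Their sequel~\cite{CDG2} extends the integral representation to annuli which degenerate in finite time.

In higher connectivity the results known to us concern special kinds of evolution. The growth of slits was treated in \cite{BF,BL,CFR} and, on the universal covering of a finite Riemann surface, by Tsai~\cite{Tsai}. Murayama~\cite{Mur} built a measure-driven theory for finitely connected parallel slit half-planes. His mappings are hydrodynamically normalized, and growth occurs on one boundary component. He proves global existence, and uniqueness of the moving domains when the supports of the driving measures are locally bounded. Yanagihara~\cite{Yan} studied Loewner chains of universal coverings of expanding domains of any connectivity, and obtained equations for the deck transformations and for the hyperbolic density. In the language used below, his setting corresponds to the evolution family formed by inclusion maps.

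\subsection{The problem and the main results}
We consider the following

\smallskip
\noindent{\bf Problem:} {\it describe all evolution families and all semicomplete vector fields over a moving hyperbolic plane domain $D_t$.}
\smallskip

Section~\ref{S_ODE} contains the definitions. In Section~\ref{S_metric} we introduce {\it admissible} systems $(D_t)$. These are the systems whose hyperbolic density can increase only in an absolutely continuous way; in particular, all expanding systems are admissible.

In Section~\ref{S_general} we prove that, over an arbitrary domain system, {\it a weak holomorphic vector field is semicomplete if and only if the system is admissible and, at almost every moment, the field has a Herglotz-type representation by a $2$-conformal measure of the covering group} (Theorem~\ref{TH_char}). For continuous systems of connectivity at least three, the integrability in time of such a field is automatic (Theorem~\ref{TH_int}). We also prove that {\it over an admissible system of order $d$, evolution families of order $d$ correspond bijectively to semicomplete fields of order $d$} (Theorem~\ref{TH_corr}). For $d=1$ the hypothesis on the system is necessary as well as sufficient.

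Section~\ref{S_circ} deals with the disk minus finitely many moving disks, which may shrink to points. Here the Villat kernel of~\cite{CDG1} is replaced by a Poincar\'e series (Theorems~\ref{TH_circ} and~\ref{TH_circ_corr}). We deduce that {\it normalized non-degenerate evolutions with a given initial domain are freely parametrized by one real function and one family of measures for each boundary circle} (Theorem~\ref{TH_param}).

In Section~\ref{S_ex} we return to the annulus. The papers \cite{CDG1,CDG2} assume that $1/\log r(t)$ is of class $AC^d$, and \cite[Remark 4.2]{CDG1} leaves open whether $r\in AC^d$ suffices. We show that it does, and that $r\in\bigcap_{q<d}AC^q$ does not. Section~\ref{S_comm} comments on the origin of the methods and on the limits of the results.

\section{Domain systems and Carath\'eodory differential equations}\label{S_ODE}

Throughout, $d\in[1,+\infty]$, $\UC:=\partial\UD$, $D(z,R)$ is the open disk with centre $z$ and radius $R$, and $\|f\|_K:=\sup_K|f|$. The class $AC^d$ consists of locally absolutely continuous functions with derivative in $L^d_{\rm loc}$. A {\it measure} is a finite non-negative Borel measure on $\UC$. We put $\hat\mu(\nu):=\int\xi^\nu d\mu(\xi)$, and call a family $(\mu^t)$ measurable if all its moments are measurable in $t$. Constants $C$ may change from line to line. Time runs over $[0,+\infty)$, but everything applies equally to an interval $[S,T)$.

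\begin{definition}
A {\it domain system} is a family $(D_t)_{t\ge0}$ of hyperbolic domains in $\C$ such that $\cD:=\{(z,t):t\geq0,\ z\in D_t\}$ is open in $\C\times[0,+\infty)$. A {\it box} is a set $B\times I\subset\cD$, where $B$ is a closed disk and $I$ a compact interval.
\end{definition}

The next two definitions follow~\cite{CDG1}.

\begin{definition}
A {\it weak holomorphic vector field of order $d$} is a function $G:\cD\to\C$, measurable in $t$ and holomorphic in $z$, such that on every box $B\times I$ we have $|G(z,t)|\le k(t)$ for some $k\in L^d(I)$. It is {\it semicomplete} if for all $(z,s)\in\cD$ the problem
\begin{equation}\label{EQ_ODE}
\dot w=G(w,t),\qquad w(s)=z,
\end{equation}
has a solution on $[s,+\infty)$. We write $G_t:=G(\cdot,t)$ and identify fields which agree for a.e.~$t$.
\end{definition}

\begin{definition}
Holomorphic maps $\varphi_{s,t}:D_s\to D_t$, $0\le s\le t$, form an {\it evolution family of order $d$} if
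\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] given $T>0$, a point $z$ and a compact interval $J$ with $\{z\}\times J\subset\cD$, there is $k_z\in L^d([0,T])$ such that $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk_z$ for $s\in J$ and $s\le u\le t\le T$.
\end{itemize}
\end{definition}

For expanding annuli these are the conditions of \cite[Definition 4.3]{CDG1}. Note that EF3 asks for no uniformity in $z$. We use the following facts, which are proved in \cite[Theorem 2.3, Proposition 2.6, Theorem 2.10]{CDG1} for general $\cD$.

\begin{theorem}[\cite{CDG1}]\label{TH_ODE}
Let $G$ be a weak holomorphic vector field of order $d$.
\begin{itemize}
\item[(i)] Problem~\eqref{EQ_ODE} has a unique non-extendable solution $w_s(z,\cdot)$. The map $(z,s,t)\mapsto w_s(z,t)$ has an open domain, is continuous, and is holomorphic and injective in $z$. If a solution has finite lifetime, then its graph over $t\ge s$ lies in no compact subset of $\cD$.
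\item[(ii)] If $G$ is semicomplete, then $\varphi_{s,t}:=w_s(\cdot,t)$ is an evolution family of order $d$, and for a.e. $t$,
\begin{equation}\label{EQ_gen}
(\varphi_{t,t+h}-\id)/h\to G_t\quad\text{locally uniformly in $D_t$ as $h\downarrow0$.}
\end{equation}
\end{itemize}
\end{theorem}

In case (ii) we say that $G$ {\it generates} $(\varphi_{s,t})$. By~\eqref{EQ_gen}, the generating field is unique.

\begin{remark}\label{RM_dense}
The countably many forward solutions with rational initial data $(z,s)$ pass through a dense subset of every $D_t$, $t>0$. This is what identifies the derivative provided by \cite[Theorem 2.10]{CDG1} with $G_t$ in~\eqref{EQ_gen}.
\end{remark}

\section{The hyperbolic metric of a moving domain}\label{S_metric}

Let $\lambda=e^\Lambda$ be the density of the hyperbolic metric of curvature $-1$ in a domain $D$, so that $\Delta\Lambda=e^{2\Lambda}$. If $\sigma$ is a local inverse of a universal covering $\pi:\UD\to D$, then
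\begin{equation}\label{EQ_sigma}
\lambda=\frac{2|\sigma'|}{1-|\sigma|^2},\qquad
\sigma''=2\sigma'\,\partial\Lambda-\frac{2\bar\sigma\,(\sigma')^2}{1-|\sigma|^2}.
\end{equation}
If $D(z,\delta)\subset D$, we can take $\sigma$ univalent in this disk with $\sigma(z)=0$. The Schwarz lemma and Bieberbach's inequality for the second coefficient then give
\begin{equation}\label{EQ_grad}
\lambda(z)\le2/\delta,\qquad|\nabla\Lambda(z)|\le4/\delta.
\end{equation}
Objects attached to $D_t$ carry the subscript $t$.

\subsection{Admissible systems}

\begin{definition}
A domain system is {\it admissible} if for each box $B\times I$ there is a non-negative $k\in L^1(I)$ such that
\begin{equation}\label{EQ_adm}
\Lambda_t(z)-\Lambda_s(z)\le\int_s^tk\qquad\text{for $z\in B$ and $s,t\in I$, $s\le t$.}
\end{equation}
\end{definition}

By compactness it is enough to check this near each point of $\cD$. Every expanding system is admissible, with $k=0$. Thus $D_t$ may jump, and components of its complement may split or disappear.

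\begin{lemma}\label{LM_adm}
Let $(D_t)$ be admissible, let $B'\times I$ be a box, and let $B$ be a closed disk in the interior of $B'$. Then:
\begin{itemize}
\item[(i)] $\Lambda_t(z)$ is bounded on $B'\times I$;
\item[(ii)] $\|\Lambda_t-\Lambda_s\|_{C^1(B)}\le C\iint_{B'}|\Lambda_t-\Lambda_s|$ for $s,t\in I$;
\item[(iii)] $\Lambda_t\to\Lambda_{t_0}$ locally uniformly in $D_{t_0}$ as $t\uparrow t_0$;
\item[(iv)] for a.e. $t$ the limit $\dot\Lambda_t:=\lim_{h\to0}(\Lambda_{t+h}-\Lambda_t)/h$ exists locally uniformly in $D_t$ and satisfies $\Delta\dot\Lambda_t=2\lambda_t^2\dot\Lambda_t$; moreover, $\|\dot\Lambda_t\|_B\in L^1(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in (i) comes from~\eqref{EQ_grad}, and the lower one from~\eqref{EQ_adm} with $t=\max I$. It follows that $f:=\Lambda_t-\Lambda_s$ satisfies $\Delta f=cf$ with $0\le c\le C$ in $B'$. Hence $|f|$ is subharmonic. The mean value inequality and the interior gradient estimate for Poisson's equation give (ii).

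Let $\pi$ cover $D_{t_0}$, with $\pi(0)=z$. For $\rho<1$ and $t$ near $t_0$ we have $\pi(\rho\UD)\subset D_t$, so $\lambda_t(z)\le\lambda_{t_0}(z)/\rho$. Together with~\eqref{EQ_adm} this yields pointwise convergence in (iii). It is locally uniform by~\eqref{EQ_grad}.

Take $k$ from~\eqref{EQ_adm} for $B'\times I$, and put $m(t):=2\,{\rm area}(B')\int_{\min I}^tk-\iint_{B'}\Lambda_t$. For $s\le t$ we have $|f|\le2\int_s^tk-f$, whence $\iint_{B'}|f|\le m(t)-m(s)$. So $m$ is non-decreasing, and by (ii) each function $t\mapsto\Lambda_t(z)$, $z\in B$, has bounded variation. For a.e. $t$, the function $m$ and all these functions with rational $z$ are differentiable. At such $t$ the difference quotients are equicontinuous on $B$ by (ii). Hence they converge uniformly, and $\|\dot\Lambda_t\|_B\le Cm'(t)$. Countably many boxes suffice to cover $\cD$. Finally, the equation for $\dot\Lambda_t$ is obtained by differentiating $\Delta\Lambda_t=e^{2\Lambda_t}$ in the sense of distributions, and it implies that $\dot\Lambda_t$ is smooth.
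\end{proof}

\begin{definition}
An admissible system is {\it of order $d$} if $\|\dot\Lambda_t\|_B\in L^d(I)$ for each box $B\times I$.
\end{definition}

By Lemma~\ref{LM_adm}\,(iv), every admissible system is of order $1$.

\subsection{Conformal measures and the classes $\cV(D,v)$}
For $X\in\Hol(D,\C)$ set
$$
LX:=\Re\,(X'+2X\partial\Lambda)=\frac{d}{dh}\Big|_{h=0}\big(\Lambda(z+hX)+\log|1+hX'|\big).
$$
The expression being differentiated solves Liouville's equation for each $h$. So $v=LX$ solves
\begin{equation}\label{EQ_lin}
\Delta v=2\lambda^2v.
\end{equation}
Write $f^*X:=(X\circ f)/f'$. If $f$ is a covering, then $L(f^*X)=(LX)\circ f$. For $a\in\C$, $b\in\R$ and a measure $\mu$ we put
\begin{gather*}
A_{a,b}(\zeta):=a+ib\zeta-\bar a\zeta^2,\qquad P(\zeta,\xi):=\frac{1-|\zeta|^2}{|\xi-\zeta|^2},\\
Y_0(\zeta,\xi):=-\zeta\,\frac{\xi+\zeta}{\xi-\zeta},\qquad H_\mu:=\int_\UC Y_0(\cdot,\xi)\,d\mu(\xi).
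\end{gather*}

\begin{lemma}\label{LM_disk}
Let $D=\UD$.
\begin{itemize}
\item[(i)] Each real solution $v$ of~\eqref{EQ_lin} equals $LV$ for a unique holomorphic $V=V[v]$ with $V(0)=0$ and $V'(0)\in\R$.
\item[(ii)] $LX=0$ if and only if $X=A_{a,b}$ for some $a,b$.
\item[(iii)] $LX\le0$ if and only if $X=A_{a,b}+H_\mu$. The triple $(a,b,\mu)$ is then unique, and $LX=-\int P(\cdot,\xi)^2d\mu(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Direct computation gives $LA_{a,b}=0$ and
\begin{equation}\label{EQ_modes}
L\Big(\sum_{\nu\ge0}\alpha_\nu\zeta^{\nu+1}\Big)=\sum_{\nu\ge0}\Big(\nu+\frac{1+|\zeta|^2}{1-|\zeta|^2}\Big)\Re(\alpha_\nu\zeta^\nu).
\end{equation}
Each Fourier coefficient of $v(\rho e^{i\theta})$ solves a second order ODE in $\rho$, whose solutions bounded at $0$ form a one-dimensional space. Therefore the Fourier series of $v$ has the form of the right-hand side of~\eqref{EQ_modes}, with unique $\alpha_\nu$ if $\alpha_0$ is taken real. Since $|\alpha_\nu|\rho^\nu\le2\|v\|_{\rho\UC}$, the power series converges in $\UD$. This proves (i). Assertion (ii) follows, because every $X$ is the sum of some $A_{a,b}$ and a function normalized as in (i).

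If $v\ge0$, then the measures $\frac1{4\pi}(1-\rho^2)v(\rho\xi)|d\xi|$ have convergent moments as $\rho\uparrow1$. Their weak limit $\mu$ satisfies $\mu(\UC)=\alpha_0$ and $2\overline{\hat\mu(\nu)}=\alpha_\nu$ for $\nu\ge1$. This means that $V[v]=-H_\mu$. Conversely, $LY_0=-P^2$ by~\eqref{EQ_modes}. This proves (iii).
\end{proof}

\begin{definition}
Let $\pi:\UD\to D$ be a universal covering and $v$ a real solution of~\eqref{EQ_lin} in $D$. The class $\cV(D,v)$ consists of all $X\in\Hol(D,\C)$ of the form
\begin{equation}\label{EQ_rep}
\frac{X(\pi(\zeta))}{\pi'(\zeta)}=a+ib\zeta-\bar a\zeta^2-\zeta\int_\UC\frac{\xi+\zeta}{\xi-\zeta}\,d\mu(\xi)-V[v\circ\pi](\zeta),
\end{equation}
where $a\in\C$, $b\in\R$ and $\mu$ is a measure. For an admissible system we write $\cV_t:=\cV(D_t,\dot\Lambda_t)$ whenever $\dot\Lambda_t$ exists.
\end{definition}

Let $\Gamma$ be the covering group of $\pi$. A measure $\mu$ is called {\it $2$-conformal} if $\mu(\gamma E)=\int_E|\gamma'|^2d\mu$ for all $\gamma\in\Gamma$ and all Borel sets $E\subset\UC$.

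\begin{proposition}\label{PR_class}
We have $X\in\cV(D,v)$ if and only if $v+LX\le0$; in particular, the class does not depend on $\pi$. Formula~\eqref{EQ_rep} gives a bijection between $\cV(D,v)$ and the triples $(a,b,\mu)$ such that $\mu$ is $2$-conformal and, with $W:=H_\mu-V[v\circ\pi]$,
\begin{equation}\label{EQ_per}
\gamma^*W-W=A_{a,b}-\gamma^*A_{a,b}
\end{equation}
for all $\gamma$ in a set of generators of $\Gamma$. For $2$-conformal $\mu$, condition~\eqref{EQ_per} amounts to three real linear equations per generator.
\end{proposition}

\begin{proof}
The first claim and the uniqueness of the triple follow from Lemma~\ref{LM_disk}\,(iii), applied to $\pi^*X+V[v\circ\pi]$. A triple defines a single-valued $X$ exactly when $A_{a,b}+W$ is invariant under all $\gamma^*$, which is~\eqref{EQ_per}. Since $P(\gamma\zeta,\gamma\xi)|\gamma'(\xi)|=P(\zeta,\xi)$ and $LH_\mu$ determines $\mu$, the function $LH_\mu$ is $\Gamma$-invariant if and only if $\mu$ is $2$-conformal. Thus $2$-conformality says that all the differences $\gamma^*W-W$ lie in the three-dimensional space $\ker L$. The remaining claims follow.
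\end{proof}

\section{Evolution families and vector fields in arbitrary connectivity}\label{S_general}

\subsection{Semicomplete weak holomorphic vector fields}

\begin{theorem}\label{TH_char}
Let $(D_t)$ be any domain system. A weak holomorphic vector field $G$ in $\cD$ is semicomplete if and only if $(D_t)$ is admissible and $G_t\in\cV_t$ for a.e. $t\ge0$.
\end{theorem}

The next theorem tells which measurable selections from the classes $\cV_t$ are weak holomorphic vector fields. Since $\cD$ is open and each $D_t$ is connected, we can choose the coverings $\pi_t$ so that $t\mapsto\pi_t(0)$ is continuous.

\begin{theorem}\label{TH_int}
Let $(D_t)$ be admissible of order $d$. Let $G:\cD\to\C$ be measurable in $t$, and suppose that for a.e. $t$ we have $G_t\in\cV_t$, with parameters $(a_t,b_t,\mu^t)$.
\begin{itemize}
\item[(i)] $G$ is a semicomplete weak holomorphic vector field of order $d$ if and only if $|a_t|+|b_t|+\mu^t(\UC)$ has a majorant in $L^d_{\rm loc}$.
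\item[(ii)] This is always the case if $\lambda_t(z)$ is continuous in $t$ and no $D_t$ is simply or doubly connected.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{TH_char}]
Along a solution $w(t)=w_s(z,t)$ consider
$$
\Theta(t):=\Lambda_t(w(t))+\log|\partial_zw_s(z,t)|=\Lambda_t(w(t))+\int_s^t\Re G_\tau'(w(\tau))\,d\tau .
$$
If the system is admissible, then by Lemma~\ref{LM_adm}\,(iv),
\begin{equation}\label{EQ_Theta}
\Theta'(t)=(\dot\Lambda_t+L_tG_t)(w(t))\quad\text{for a.e. }t.
\end{equation}

{\it Necessity.} Let $G$ be semicomplete. By the Schwarz\,--\,Pick lemma, $\Theta$ is non-increasing. Near a given point of $\cD$ take a box $B'\times I$ and $k\in L^1(I)$ with $|G_t|+|G_t'|\le k(t)$ on $B'$. Let $B$ be the concentric disk of half the radius, and shrink $I$ so that $\int_Ik$ is less than the radius of $B$. For $z\in B$ and $s\le t$ in $I$, the solution through $(z,t)$ can be followed backwards inside $B'$ to a point $(z',s)$ with $|z'-z|\le\int_s^tk$. The monotonicity of $\Theta$ and~\eqref{EQ_grad} give
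$$
\Lambda_t(z)\le\Lambda_s(z')+\int_s^tk\le\Lambda_s(z)+C\int_s^tk.
$$
So the system is admissible. By~\eqref{EQ_Theta} and Remark~\ref{RM_dense}, for a.e. $t$ we have $\dot\Lambda_t+L_tG_t\le0$ on a dense subset of $D_t$, hence everywhere. Thus $G_t\in\cV_t$ by Proposition~\ref{PR_class}.

{\it Sufficiency.} By~\eqref{EQ_grad} and~\eqref{EQ_adm}, locally $\Theta$ is the sum of an absolutely continuous function and a non-increasing one. Since $\Theta'\le0$ a.e., $\Theta$ is non-increasing. So the flow, wherever it is defined, does not increase hyperbolic lengths.

Suppose that a solution $w$ ends at a time $t^*<+\infty$. Take any solution $w_0$ which is defined at $t^*$. Choose $s<t^*$ at which both are defined, and a smooth path $\beta:[0,1]\to D_s$ from $w_0(s)$ to $w(s)$. Let $R$ be its hyperbolic length. The set of all $x$ for which the solution through $(\beta(x),s)$ exists on $[s,t^*]$ is open, contains $0$ and omits $1$. Let $x_0$ be the least point outside this set. The corresponding solution $w_1$ ends at some $t_1\in(s,t^*]$. For $t\in[s,t_1)$ the image of $\beta|_{[0,x_0]}$ under the flow joins $w_0(t)$ to $w_1(t)$ and has $\lambda_t$-length at most $R$.

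Let $K$ be the closed hyperbolic ball in $D_{t_1}$ with centre $w_0(t_1)$ and radius $2R+2$. It is compact. For $t<t_1$ close to $t_1$, we have $K\subset D_t$, we have $\lambda_{t_1}\le2\lambda_t$ on $K$ by Lemma~\ref{LM_adm}\,(iii), and $w_0(t)$ is within distance $1$ of the centre of $K$. Hence the above path cannot leave $K$, and $w_1(t)\in K$. This contradicts Theorem~\ref{TH_ODE}\,(i).
\end{proof}

For Theorem~\ref{TH_int} we need an estimate of Harnack type.

\begin{lemma}\label{LM_Harnack}
Let $(D_t)$ be admissible and $K\subset D_{t_0}$ compact. There are a compact set $K'\subset D_{t_0}$ and $C>0$ such that, for $t$ near $t_0$, $X\in\cV_t$ and $z_1\in K$,
$$
\|X\|_K\le C\big(|X(z_1)|+|X'(z_1)|+\|\dot\Lambda_t\|_{K'}\big).
$$
\end{lemma}

\begin{proof}
Choose a smoothly bounded domain $U$ with $K\subset U\Subset D_{t_0}$, and a compact neighbourhood $K'\subset D_{t_0}$ of $\overline U$. By Lemma~\ref{LM_adm} and interior elliptic estimates, $\|\Lambda_t\|_{C^2(U)}\le C$ and $\|\dot\Lambda_t\|_{C^1(U)}\le C\|\dot\Lambda_t\|_{K'}$. The function $u:=-\dot\Lambda_t-L_tX$ lifts to $\int P^2d\mu$. As $|\nabla\log P|=2/(1-|\zeta|^2)$, we get $|\nabla u|\le2\lambda_tu$, and so $\|u\|_{C^1(U)}\le Cu(z_1)$. Thus $\|L_tX\|_{C^1(U)}$ is bounded by the right-hand side of the desired inequality. It remains to apply Gronwall's lemma, along paths of bounded length in $U$ issuing from $z_1$, to the identity
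\[
X''=2\partial(L_tX)-2X'\partial\Lambda_t-2X\partial^2\Lambda_t-2\overline X\,\partial\bar\partial\Lambda_t.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_int}]
By Theorem~\ref{TH_char}, only the bounds on boxes are in question. With $z_t:=\pi_t(0)$, formula~\eqref{EQ_rep} gives
$$
G_t(z_t)=a_t\pi_t'(0),\qquad G_t'(z_t)=a_t\frac{\pi_t''(0)}{\pi_t'(0)}+ib_t-\mu^t(\UC)-\dot\Lambda_t(z_t).
$$
By \eqref{EQ_sigma}, \eqref{EQ_grad} and Lemma~\ref{LM_adm}\,(i), the quantities $|\pi_t'(0)|^{\pm1}$ and $|\pi_t''(0)|$ are locally bounded. So (i) follows from Lemma~\ref{LM_Harnack} and Cauchy's estimate.

To prove (ii), fix $(z_1,t_0)\in\cD$. By Lemma~\ref{LM_Harnack} it suffices to find $C$ and a compact set $K\subset D_{t_0}$ such that $|X(z_1)|+|X'(z_1)|\le C\|\dot\Lambda_t\|_K$ for $t$ near $t_0$ and all $X\in\cV_t$. If this is impossible, there are $t_n\to t_0$, $X_n\in\cV_{t_n}$ and compact sets $K_n\subset D_{t_n}$ exhausting $D_{t_0}$ such that
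$$
M_n:=|X_n(z_1)|+|X_n'(z_1)|>n\|\dot\Lambda_{t_n}\|_{K_n}.
$$
By Lemma~\ref{LM_Harnack}, a subsequence of $X_n/M_n$ converges in $D_{t_0}$ to some $X\not\equiv0$. By continuity and Lemma~\ref{LM_adm}\,(i),(ii), $\partial\Lambda_{t_n}\to\partial\Lambda_{t_0}$, so $L_{t_0}X\le0$. Theorem~\ref{TH_char}, applied to the constant system $D_{t_0}$, shows that $X$ generates a non-trivial semigroup of self-maps of $D_{t_0}$. This contradicts Heins' theorem that the identity is isolated in $\Hol(D,D)$ when the hyperbolic surface $D$ has non-abelian fundamental group \cite[\S1.2.2]{Abate}.
\end{proof}

\subsection{From evolution families to vector fields}

\begin{theorem}\label{TH_corr}
Let $(D_t)$ be admissible of order $d$. Then every evolution family of order $d$ over $(D_t)$ is generated by a unique semicomplete weak holomorphic vector field of order $d$, and every such field generates an evolution family of order $d$.
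\end{theorem}

In view of Theorem~\ref{TH_char}, it follows that an evolution family of order $1$ over an arbitrary domain system is generated by a vector field if and only if the system is admissible. The proof uses a local two-point estimate.

\begin{lemma}\label{LM_two}
Let $(D_t)$ be admissible and let $B\times I$ be a box, $B=\overline{D(z_0,R)}$. There are $\varrho\in(0,R)$ and $C>0$ with the following property. If $s,t\in I$, $\varphi\in\Hol(D_s,D_t)$ and $|\varphi(z_0)-z_0|\le\varrho$, then, with $z_1:=z_0+\varrho$,
$$
\|\varphi-\id\|_{D(z_0,\varrho)}\le C\big(|\varphi(z_0)-z_0|+|\varphi(z_1)-z_1|+\|\Lambda_t-\Lambda_s\|_{C^1(B)}\big).
$$
\end{lemma}

\begin{proof}
Normalize the coverings by $\pi_t(0)=z_0$, $\pi_t'(0)>0$, and let $\sigma_t$ be the branch of $\pi_t^{-1}$ on $B$ which vanishes at $z_0$. Then $|\sigma_t(z)|\le|z-z_0|/R$. Gronwall's lemma, applied to~\eqref{EQ_sigma} along radii, gives
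\begin{equation}\label{EQ_sigmadiff}
\|\sigma_t-\sigma_s\|_{D(z_0,R/2)}\le C\|\Lambda_t-\Lambda_s\|_{C^1(B)}.
\end{equation}
By Lemma~\ref{LM_adm}\,(i) and Koebe's theorem, there is $\kappa\in(0,1/4)$ such that $\sigma_t(D(z_0,R/2))\supset2\kappa\UD$ for all $t\in I$. So the maps $\pi_t$ are uniformly Lipschitz in $\kappa\UD$. Put $\varrho:=\kappa R/4$. Then $\zeta_1:=\sigma_s(z_1)$ satisfies $1/C\le|\zeta_1|\le\kappa/4$.

Let $\Phi:\UD\to\UD$ be the lifting defined by $\pi_t\circ\Phi=\varphi\circ\pi_s$ and $\Phi(0)=\alpha:=\sigma_t(\varphi(z_0))$. For $|\zeta|\le\kappa/4$ we have $|\Phi(\zeta)|\le|\alpha|+|\zeta|\le\kappa/2$. Hence $\varphi$ maps $\overline{D(z_0,\varrho)}$ into $D(z_0,R/2)$, and $\sigma_t\circ\varphi=\Phi\circ\sigma_s$ there.

By \cite[Lemma 3.10]{CDG1}, a self-map $\Phi_0$ of $\UD$ fixing $0$ satisfies $|\Phi_0(\zeta)-\zeta|\le C|\Phi_0(\zeta_1)-\zeta_1|/|\zeta_1|$ for $|\zeta|,|\zeta_1|\le1/2$, with an absolute constant. Apply this to $\Phi_0:=(\Phi-\alpha)/(1-\bar\alpha\Phi)$. Since $|\Phi_0-\Phi|\le4|\alpha|$, we obtain
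$$
\|\Phi-\id\|_{\UD/2}\le C\big(|\sigma_t(\varphi(z_0))|+|\sigma_t(\varphi(z_1))-\sigma_s(z_1)|\big).
$$
The lemma now follows from~\eqref{EQ_sigmadiff} and the identity $\varphi-\id=\pi_t\circ\Phi\circ\sigma_s-\pi_t\circ\sigma_t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_corr}]
By Theorem~\ref{TH_ODE}\,(ii), we only have to construct the field of a given evolution family. Fix $(z_0,t_0)\in\cD$. By Lemma~\ref{LM_two}, Lemma~\ref{LM_adm}\,(ii),(iv) and EF3 at $z_0$ and $z_1$, there are $\varrho>0$, a relative neighbourhood $I=[S,T]$ of $t_0$ and $k\in L^d(I)$ such that
\begin{equation}\label{EQ_limsup}
\limsup_{h\downarrow0}h^{-1}\|\varphi_{t,t+h}-\id\|_{D(z_0,\varrho)}\le k(t)\quad\text{for a.e. }t\in I.
\end{equation}
Shrink $I$ so that $\int_Ik<\varrho/100$, and put $f_t:=\varphi_{S,t}$ and $U:=D(z_0,\varrho/2)$. For $z\in U$ the function $t\mapsto f_t(z)$ is absolutely continuous by EF3. By EF2 and~\eqref{EQ_limsup}, its speed is at most $k(t)$ a.e. as long as it stays in $D(z_0,\varrho)$. So it does not leave this disk, and $\|f_t-f_u\|_U\le\int_u^tk$ for $u\le t$ in $I$.

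Let $t$ be a Lebesgue point of $k$ at which $f_t(z)$ is differentiable for all rational $z\in U$. By Vitali's theorem, $\dot f_t$ exists in $\Hol(U,\C)$. Since $\|f_t-\id\|_U<\varrho/100$, the map $f_t$ is univalent in $D(z_0,\varrho/4)$, and the image of this disk contains $D(z_0,\varrho/8)$. Uniformly in the latter disk,
$$
\frac{\varphi_{t,t+h}-\id}h=\frac{f_{t+h}-f_t}h\circ f_t^{-1}\longrightarrow\dot f_t\circ f_t^{-1}\quad\text{as }h\downarrow0.
$$
The limit is bounded by $k(t)$. It is measurable in $t$, because the quotients are continuous in $t$.

Countably many such neighbourhoods cover $\cD$. So~\eqref{EQ_gen} defines $G_t$ for a.e. $t$, and $G$ is a weak holomorphic vector field of order $d$. Each trajectory $t\mapsto\varphi_{s,t}(z)$ is locally absolutely continuous, and by EF2 its right derivative equals $G(\varphi_{s,t}(z),t)$ a.e. Hence $G$ is semicomplete and generates $(\varphi_{s,t})$.
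\end{proof}

\section{Evolution families over systems of circular domains}\label{S_circ}

\subsection{Definitions and statements}
Fix $n\ge1$. A {\it circular domain} is a domain $D=\UD\setminus\bigcup_{j=1}^nB_j$, where the sets $B_j:=\{|z-c_j|\le r_j\}\subset\UD$ are pairwise disjoint and $r_j\ge0$. Write $\pp:=(c_j,r_j)_{j=1}^n$ for its parameters. We also put $c_0:=0$, $r_0:=1$ and $B_0:=\{|z|\ge1\}\cup\{\infty\}$. Let $\delta_j$ be the distance from $B_j$ to $\bigcup_{i\ne j}B_i$. For $X\in\Hol(D,\C)$, let $[X]_{j,\nu}$ be the coefficient of $(z-c_j)^\nu$ in the Laurent expansion of $X$ in the annulus of width $\delta_j$ adjacent to $B_j$.

\begin{definition}
A {\it circular system of order $d$} is a family of circular domains $D_t$ whose parameters $\pp(t)$ are of class $AC^d$. It is {\it non-degenerate} if all $r_j(t)>0$, and {\it normalized} if $c_1\equiv0$.
\end{definition}

Let $\theta_i$ be the reflection in $\partial B_i$, defined for those $i\ge0$ with $r_i>0$. Denote by $W_j$ the set of all words $\gamma=\theta_{i_1}\circ\dots\circ\theta_{i_m}$, $m\ge1$, in which adjacent indices differ, $i_1\ne0$ and $i_m\ne j$. Let $d\gamma_x$ be the real differential of $\gamma$ at $x$, and put
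$$
F(z;\eta,\alpha):=\frac\alpha{z-\eta}-\frac{\bar\alpha z^3}{1-\bar\eta z}.
$$
For $z\in D$, $\xi\in\UC$ and $x:=c_j+r_j\xi$ define the kernels
\begin{equation}\label{EQ_kernel}
\begin{aligned}
\cK_0(z,\xi;\pp)&:=Y_0(z,\xi)+2\sum_{\gamma\in W_0}F\big(z;\gamma(x),(d\gamma_x\xi)^2\big),\\
\cK_j(z,\xi;\pp)&:=2r_j\sum_{\gamma\in W_j\cup\{\id\}}F\big(z;\gamma(x),(d\gamma_x\xi)^2\big),\qquad1\le j\le n.
\end{aligned}
\end{equation}
By Lemma~\ref{LM_area} below, these series converge for every circular domain.

\begin{theorem}\label{TH_circ}
Let $(D_t)$ be a circular system of order $d$. A function $G:\cD\to\C$ is a semicomplete weak holomorphic vector field of order $d$ if and only if there are a complex function $a\in L^d_{\rm loc}$, a real function $b\in L^d_{\rm loc}$, and measurable families of measures $m_0^t,\dots,m_n^t$ with masses in $L^d_{\rm loc}$, such that for a.e. $t$,
\begin{equation}\label{EQ_G}
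G(z,t)=a(t)+ib(t)z-\overline{a(t)}z^2+\sum_{j=0}^n\int_\UC\cK_j\big(z,\xi;\pp(t)\big)\,dm_j^t(\xi)
\end{equation}
and, for $1\le j\le n$,
\begin{equation}\label{EQ_moduli}
\begin{aligned}
\dot r_j&=r_j\Re\,[G_t]_{j,1}-m_j^t(\UC),\\
\dot c_j&=[G_t]_{j,0}+r_j^2\,\overline{[G_t]_{j,2}}-2\hat m_j^t(1).
\end{aligned}
\end{equation}
The data $a(t),b(t),m_j^t$ are uniquely determined for a.e. $t$.
\end{theorem}

When a radius tends to zero, $\dot\Lambda_t$ need not belong to $L^d$. So the next result is not contained in Theorem~\ref{TH_corr}.

\begin{theorem}\label{TH_circ_corr}
The conclusion of Theorem~\ref{TH_corr} holds for every circular system of order $d$.
\end{theorem}

Finally, \eqref{EQ_moduli} can be regarded as a differential equation for unknown domains.

\begin{theorem}\label{TH_param}
Let $D$ be a circular domain with $c_1=0$ and all $r_j>0$. Let $b\in L^d_{\rm loc}$ be real, and let $\mu_0^t,\dots,\mu_n^t$ be measurable families of measures with masses in $L^d_{\rm loc}$. There is exactly one pair consisting of a normalized non-degenerate circular system $(D_t)_{t\ge0}$ with $D_0=D$ and an evolution family over it, both of order $d$, whose vector field has the data $b$ and $m_j^t=r_j(t)\mu_j^t$. Conversely, every evolution family of order $d$ over such a system arises in this way from essentially unique $b,\mu_0^t,\dots,\mu_n^t$.
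\end{theorem}

\subsection{Auxiliary statements}

\begin{lemma}\label{LM_area}
Let $x\in\partial B_j$ and $l\ge1$. The words $\gamma\in W_j$ with $i_1=l$ satisfy $\gamma(x)\in B_l$ and $\sum|d\gamma_x|^2\le4r_l^2/\delta_j^2$.
\end{lemma}

\begin{proof}
Each $\theta_i$ maps the complement of $B_i$ into the interior of $B_i$. Hence these words map $D\cup B_j$ into $B_l$, and the sets $\gamma(D)$ are pairwise disjoint. So $\sum\iint_D|d\gamma|^2\le\pi r_l^2$. Each function $|d\gamma|^2$ is subharmonic near $B_j$ and in $D$, including the point $\infty$ when $j=0$. The mean value inequality gives the required bound on the circle at distance $\delta_j/2$ from $B_j$. The maximum principle extends it to $B_j$.
\end{proof}

\begin{lemma}\label{LM_kernel}
The kernels $\cK_j$ are locally Lipschitz in $(z,\xi,\pp)$. Given measures $m_0,\dots,m_n$, a function $X\in\Hol(D,\C)$ has the form $A_{a,b}+\sum_j\int\cK_j\,dm_j$ if and only if
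\begin{align}
[X]_{0,1-\nu}+\overline{[X]_{0,1+\nu}}&=-2\hat m_0(\nu),&&\nu\ge0,\label{EQ_R0}\\
[X]_{j,1-\nu}+r_j^{2\nu}\,\overline{[X]_{j,1+\nu}}&=2r_j^{\nu-1}\hat m_j(\nu),&&\nu\ge2,\ j\ge1.\label{EQ_Rj}
\end{align}
In this case $a=[X]_{0,0}$ and $b=\Im\,[X]_{0,1}$.
\end{lemma}

\begin{proof}
{\it Step 1: a functional equation.} For $j\ge1$ put $Y_j(z,\xi):=2r_j\xi^2/(z-c_j-r_j\xi)$. Define $\cR:=\sum_{j=0}^n\cR_j$, where
$$
\cR_0X:=-\sum_{\nu\ge2}\overline{[X]_{0,1-\nu}}\,z^{1+\nu},\qquad
\cR_jX:=-\sum_{\nu\ge2}\overline{[X]_{j,1+\nu}}\,r_j^{2\nu}(z-c_j)^{1-\nu}.
$$
By Cauchy's formula,
$$
X=\sum_{\nu\ge0}[X]_{0,\nu}z^\nu+\sum_{j\ge1}\sum_{\nu<0}[X]_{j,\nu}(z-c_j)^\nu.
$$
Comparing coefficients, we see that \eqref{EQ_R0} and \eqref{EQ_Rj} together are equivalent to
\begin{equation}\label{EQ_func}
X=A_{a,b}+\sum_{j=0}^n\int_\UC Y_j(\cdot,\xi)\,dm_j(\xi)+\cR X,
\end{equation}
where necessarily $a=[X]_{0,0}$ and $b=\Im\,[X]_{0,1}$.

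Let $K\subset D$ be the union of the circles at distance $\delta_j/3$ from $B_j$, $0\le j\le n$. We keep $K$ fixed when $\pp$ varies slightly. Write the coefficients $[X]_{j,\nu}$ as contour integrals over $K$ and sum the resulting geometric series. This shows that $\cR$ extends to a compact real-linear operator on $C(K)$, that its values are holomorphic in a neighbourhood of $\overline D$, and that its integral kernel is smooth in all variables, including $\pp$.

{\it Step 2: $\id-\cR$ is invertible on $C(K)$.} By the Fredholm alternative it suffices to show that $X=\cR X$ implies $X=0$. Such an $X$ extends holomorphically to a neighbourhood of $\overline D$, so punctures can be ignored. On each boundary circle it satisfies
\begin{equation}\label{EQ_hom}
[X]_{j,1-\nu}=-r_j^{2\nu}\,\overline{[X]_{j,1+\nu}},\qquad\nu\ge2.
\end{equation}
Let $\mathcal P$ be the space of polynomials of degree at most $2$, that is, of holomorphic vector fields on the sphere. Condition~\eqref{EQ_hom} says that the field $X$ becomes tangent to $\partial B_j$ after subtracting an element of $\mathcal P$. It is therefore M\"obius invariant. Send a point of $D$ to $\infty$ and subtract an element of $\mathcal P$. We obtain a field $\tilde X=O(1/z)$ in the exterior $\tilde D$ of finitely many disks, with radii $\tilde r_j$, which again satisfies~\eqref{EQ_hom}. By Green's formula and~\eqref{EQ_hom},
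\begin{align*}
\frac1\pi\iint_{\tilde D}|\tilde X'|^2&=-\sum_j\sum_{\nu\in\mathbb Z}\nu\,|[\tilde X]_{j,\nu}|^2\tilde r_j^{2\nu}\\
&=-\sum_j\Big(|[\tilde X]_{j,1}|^2\tilde r_j^2+2\sum_{\nu\ge2}|[\tilde X]_{j,\nu}|^2\tilde r_j^{2\nu}\Big)\le0.
\end{align*}
So $\tilde X=0$ and $X\in\mathcal P$. Since $\cR$ annihilates $\mathcal P$, we get $X=0$.

{\it Step 3: $\cK_j=Y_j+\cR\cK_j$.} Consider a meromorphic vector field $Z$ on the sphere with one simple pole. If the pole lies in $B_i$, or if $r_i=0$, then $\cR_iZ=0$. Otherwise $\cR_iZ$ agrees modulo $\mathcal P$ with the reflected field
$$
(\theta_i)_*Z=-r_i^{-2}(z-c_i)^2\,\overline{Z(\theta_i(z))},
$$
as is seen from the Laurent expansion. The field $Y_j$ has its only pole at $x$, with residue $2r_j\xi^2$. By induction, $\cR_{i_1}\cdots\cR_{i_m}Y_j$ vanishes unless the radii involved are positive, adjacent indices differ and $i_m\ne j$. In that case it agrees with $\gamma_*Y_j$ modulo $\mathcal P$, where $\gamma=\theta_{i_1}\circ\dots\circ\theta_{i_m}$. If $i_1\ne0$, it tends to zero at $\infty$, and so it equals $2r_j(d\gamma_x\xi)^2/(z-\gamma(x))$. Moreover, $\cR_0$ sends $\alpha/(z-\eta)$, $\eta\in\UD\setminus D$, to $-\bar\alpha z^3/(1-\bar\eta z)$. Thus~\eqref{EQ_kernel} is the Neumann series $\sum_{m\ge0}\cR^mY_j$. It converges absolutely in $C(K)$ by Lemma~\ref{LM_area}, which proves the claim.

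It follows that $A_{a,b}+\sum_j\int\cK_j\,dm_j$ solves~\eqref{EQ_func}, and by Step 2 it is the only solution. The Lipschitz property follows from the formula $\cK_j=Y_j+\cR(\id-\cR)^{-1}(Y_j|_K)$.
\end{proof}

\begin{lemma}\label{LM_punct}
Let $(\varphi_{s,t})$ be an evolution family over a circular system, and let $r_j(s)=0$. Then $r_j(t)=0$ for all $t\ge s$. For $t>s$ close to $s$, the holomorphic extension of $\varphi_{s,t}$ takes $c_j(s)$ to $c_j(t)$.
\end{lemma}

\begin{proof}
The maps $\varphi_{s,t}$ are bounded, so they extend to $c_j(s)$. By EF3 and Vitali's theorem they tend to $\id$ near this point as $t\downarrow s$. By Rouch\'e's theorem, for $t$ close to $s$ every value in $B_j(t)$ is taken in a small disk about $c_j(s)$. As $\varphi_{s,t}(D_s)\subset D_t$, it can be taken only at $c_j(s)$. So $B_j(t)=\{\varphi_{s,t}(c_j(s))\}$. Thus the zero set of $r_j$ is closed and contains a right neighbourhood of each of its points. Hence it contains $[s,+\infty)$.
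\end{proof}

\begin{lemma}\label{LM_circ_adm}
A circular system in which each $r_j$ is either positive or identically zero is admissible.
\end{lemma}

\begin{proof}
Let $\overline{D(z_0,2R)}\subset D_{t_0}$. Take smooth functions $\chi_j$, $j\geq1$, equal to $1$ near $B_j(t_0)$, with disjoint compact supports in $\UD\setminus\overline{D(z_0,2R)}$. For $s,t$ near $t_0$ put
$$
f(z):=z+\sum_{j=1}^n\chi_j(z)\Big(c_j(t)+\frac{r_j(t)}{r_j(s)}\big(z-c_j(s)\big)-z\Big),
$$
with $0/0:=1$. Then $f$ maps $D_s$ onto $D_t$ and is $Q$-quasiconformal with $Q\le1+C|\pp(t)-\pp(s)|$.

Given $z\in D(z_0,R)$, choose coverings with $\pi_s(0)=\pi_t(0)=z$, and lift $f$ to a homeomorphism $\Phi$ of $\UD$ fixing $0$. It is conformal for $|\zeta|<\kappa:=R/2$, and $|\Phi'(0)|=\lambda_t(z)/\lambda_s(z)$. Superadditivity of the modulus, applied to the image of $\{\eta<|\zeta|<1\}$ as $\eta\to0$, gives
$$
\log\frac1{\eta|\Phi'(0)|}+o(1)\ge\log\frac\kappa\eta+\frac1Q\log\frac1\kappa .
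$$
Hence $\Lambda_t(z)-\Lambda_s(z)\le(1-1/Q)\log(1/\kappa)\le C|\pp(t)-\pp(s)|$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem~\ref{TH_circ}: necessity]
Fix $t>0$ at which~\eqref{EQ_gen} holds and $\pp$ is differentiable. Let $j\ge1$, and write $c:=c_j(t)$, $r:=r_j(t)$.

Suppose that $r=0$. By the maximum principle the convergence in~\eqref{EQ_gen} extends to $c$. By Lemma~\ref{LM_punct}, $G_t$ is then holomorphic at $c$, with $G_t(c)=\dot c$, and $\dot r=0$. So \eqref{EQ_moduli} and \eqref{EQ_Rj} hold for $X=G_t$ with $m_j^t:=0$.

Suppose that $r>0$. The functions
$$
U_h(z):=\log\frac{|\varphi_{t,t+h}(z)-c_j(t+h)|}{r_j(t+h)}
$$
are positive and harmonic in $D_t$, and $U_0$ vanishes on $\partial B_j$. Locally uniformly in $D_t$,
$$
\frac{U_h-U_0}h\to U:=\Re\frac{G_t(z)-\dot c}{z-c}-\frac{\dot r}r.
$$
Choose $M$ so that $(U_h-U_0)/h+MU_0\ge0$ on the circle $|z-c|=r+\delta_j/2$ for all small $h$. By the minimum principle the same inequality holds between this circle and $B_j$. Hence $U+MU_0\ge0$ there. As $\rho\downarrow r$, the moments of the non-negative measures
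$$
\frac r{2\pi}(U+MU_0)(c+\rho\xi)\,|d\xi|
$$
converge, as is seen from the Laurent expansion of $G_t$. So these measures have a weak limit $m_j^t$. The resulting formulas for its moments of orders $0$ and $1$ are~\eqref{EQ_moduli}, and those for orders $\nu\ge2$ are~\eqref{EQ_Rj}.

Near $\UC$ we argue in the same way with the positive superharmonic functions $U_h:=-\log|\varphi_{t,t+h}|$. Now $U=-\Re(G_t(z)/z)$, and we obtain a measure $m_0^t$ satisfying~\eqref{EQ_R0}.

Lemma~\ref{LM_kernel} gives~\eqref{EQ_G}. The same lemma and~\eqref{EQ_moduli} express $a$, $b$ and the moments of the measures through $\pp$, $\dot\pp$ and contour integrals of $G_t$; note that~\eqref{EQ_moduli} forces $m_j^t=0$ when $r_j(t)=0$. This proves uniqueness and measurability. It also shows that, for $t$ near any $t_0$ and with $K\subset D_{t_0}$ as in the proof of Lemma~\ref{LM_kernel},
\begin{equation}\label{EQ_mass}
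N(t):=|a(t)|+|b(t)|+\sum_{j=0}^nm_j^t(\UC)\le C\big(\|G_t\|_K+|\dot\pp(t)|\big),
\end{equation}
where $C$ does not depend on $G$. Thus $N\in L^d_{\rm loc}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_circ}: sufficiency]
By Lemma~\ref{LM_kernel}, $G$ is a weak holomorphic vector field of order $d$, and $G_t$ satisfies \eqref{EQ_R0} and \eqref{EQ_Rj}. Let $w$ be a solution on a bounded interval $[s,t^*)$. By Theorem~\ref{TH_ODE}\,(i), it suffices to show that $w(t)$ stays away from each $B_j(t)$. Choose $\delta>0$ with $3\delta\le\delta_j(t)$ for all $j$ and all $t\le t^*$. Below, $k$ denotes integrable functions on $[s,t^*]$.

Let $j\ge1$, and omit this index in $c_j$, $r_j$ and $m_j^t$. Put $f(\omega):=\sum_{\nu\ge0}[G_t]_{j,1+\nu}\omega^\nu$. Cauchy's estimates on the circle $|z-c|=r+2\delta$ give $|f|+|f'|\le k(t)$ for $|\omega|\le r+\delta$. Set
$$
\omega:=w-c,\qquad\rho:=|\omega|,\qquad y:=(\rho-r)^2/\rho,
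$$
and consider times at which $\rho\le r+\delta$. If $r>0$, then summing the Laurent series with the help of \eqref{EQ_moduli} and \eqref{EQ_Rj}, we find
\begin{align*}
\frac{\dot\rho}\rho-\frac{\dot r}r&=\Re\big(f(\omega)-f(r^2/\bar\omega)\big)+\frac1r\int_\UC\Re\frac{\omega+r\xi}{\omega-r\xi}\,dm(\xi)\\
&\ge-2k(\rho-r)+\frac{m(\UC)}r\,\frac{\rho-r}{\rho+r}.
\end{align*}
Since $(m(\UC)+\dot r)/r=\Re f(0)$, it follows that
$$
\frac{\dot y}y=\frac{\rho+r}{\rho-r}\Big(\frac{\dot\rho}\rho-\frac{\dot r}r\Big)+\frac{\dot r}r\ge-2k(\rho+r)+\Re f(0)\ge-Ck.
$$
At almost all times with $r=0$ we have $\dot r=0$ and $m=0$, so $\dot y/y=\dot\rho/\rho=\Re f(\omega)\ge-k$. Hence $y$ is bounded away from zero on $[s,t^*)$. So is $\rho-r\ge y$.

For $j=0$ put $f(z):=\sum_{\nu\ge1}[G_t]_{0,1-\nu}z^{-\nu}$, so that $|f'|\le k(t)$ for $|z|\ge1-\delta$. By~\eqref{EQ_R0}, for $1-\delta\le|z|<1$,
$$
\Re\frac{G_t(z)}z=\Re\big(f(z)-f(1/\bar z)\big)-\int_\UC P(z,\xi)\,dm_0^t(\xi)\le Ck(1-|z|).
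$$
Hence $1-|w|$ is also bounded away from zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_circ_corr}]
Let $(\varphi_{s,t})$ be an evolution family of order $d$. By Lemma~\ref{LM_punct}, the time axis splits into finitely many intervals $[S,T)$ to which Lemma~\ref{LM_circ_adm} applies. On each of them use Theorems~\ref{TH_corr} and~\ref{TH_circ} with order $1$. We obtain a function $G$, measurable in $t$, which satisfies \eqref{EQ_gen}, \eqref{EQ_G} and \eqref{EQ_moduli} for a.e. $t\ge0$.

Fix any $t_0\ge0$, possibly an endpoint of one of the intervals. Inequality~\eqref{EQ_mass} holds for a.e. $t$ near $t_0$. By~\eqref{EQ_G} and Lemma~\ref{LM_kernel}, $G_t$ is Lipschitz on $K$ with constant $CN(t)$. So for any finite $\varepsilon$-net $Z\subset K$,
$$
N(t)\le C\big(\|G_t\|_Z+\varepsilon N(t)+|\dot\pp(t)|\big),
$$
with $C$ independent of $\varepsilon$. By EF3 and~\eqref{EQ_gen}, $\|G_t\|_Z\le\sum_{z\in Z}k_z(t)$ a.e. Taking $\varepsilon<1/(2C)$, we conclude that $N\in L^d$ near $t_0$. Hence $G$ is a weak holomorphic vector field of order $d$ in the whole of $\cD$. By EF2, EF3 and~\eqref{EQ_gen}, it generates $(\varphi_{s,t})$. The converse is Theorem~\ref{TH_ODE}\,(ii).
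\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_param}]
{\it Step 1: local existence and uniqueness.} Put $k(t):=|b(t)|+\sum_j\mu_j^t(\UC)$. Substitute~\eqref{EQ_G}, with $m_j^t=r_j\mu_j^t$ and $c_1=0$, into~\eqref{EQ_moduli}. The parameter $a$ enters the equation for $\dot c_1$ only through the term $(1-r_1^2)a$. So the requirement $\dot c_1=0$ determines $a$ as a function of $(\pp,t)$. The remaining equations form a Carath\'eodory system for $\pp$. By Lemma~\ref{LM_kernel}, on compact sets of parameters its right-hand side is bounded by $Ck(t)$ and is Lipschitz with constant $Ck(t)$. Hence it has a unique maximal non-degenerate solution, of class $AC^d$, on an interval $[0,T)$. By Theorem~\ref{TH_circ}, the field~\eqref{EQ_G} generates an evolution family on this interval. In view of Theorems~\ref{TH_circ} and~\ref{TH_circ_corr}, it only remains to prove that $T=+\infty$.

{\it Step 2: there is $\varepsilon>0$ such that}
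\begin{equation}\label{EQ_sep}
\delta_j(t)\ge\varepsilon r_j(t),\qquad0\le j\le n,\quad0\le t<T.
\end{equation}
Let $\Omega_j\subset D_0$ be the annulus of width $\delta_j(0)$ adjacent to $B_j(0)$. Since $\varphi_{0,t}$ is univalent, the ring $\varphi_{0,t}(\Omega_j)$ has the same modulus. The winding numbers of its core curve about the points $c_i(t)$, $i\ge1$, are continuous in $t$, hence constant. So the ring separates $B_j(t)$ from a continuum containing all the other sets $B_i(t)$. This continuum contains a point at distance $\delta_j(t)$ from $B_j(t)$. It also contains $\infty$ if $j\ge1$, and $c_1=0$ if $j=0$. Now~\eqref{EQ_sep} follows from the extremal property of the Gr\"otzsch ring.

{\it Step 3: the radii do not tend to zero.} By~\eqref{EQ_kernel}, the function $G_t-A_{a,b}-H_{\mu_0^t}$ is a superposition of terms $F(\cdot\,;\eta,\alpha)$. By Lemma~\ref{LM_area} and~\eqref{EQ_sep}, the total weight $|\alpha|$ of the terms with $\eta\in B_l$ is at most $Ck(t)r_l^2$. Here and below $C$ depends only on $n$ and $\varepsilon$.

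Fix $i\ge1$, and delete from $G_t-A_{a,0}$ the fractions $\alpha/(z-\eta)$ with $\eta\in B_i$. This does not change the coefficients $[\,\cdot\,]_{i,\nu}$ with $\nu\ge0$, and it leaves a function $X_i$ holomorphic on $B_i$. For $z\in B_i$ we have $|z|\le1-\varepsilon$, and $|z-\eta|\ge\varepsilon r_l$ for $\eta\in B_l$, $l\ne i$. Therefore
$$
\|X_i\|_{B_i}+\|X_i'\|_{B_i}\le Ck(t).
$$
By Cauchy's estimate for $X_1$, the equation $\dot c_1=0$ gives $(1-r_1^2)|a|\le Ck$. As $r_1\le1-\varepsilon$, we get $|a|\le Ck$. The first equation in~\eqref{EQ_moduli} now gives $|\dot r_i/r_i|\le Ck$.

If $T$ were finite, the radii would thus be bounded below. By~\eqref{EQ_sep}, $\pp(t)$ would stay in a compact set of non-degenerate parameters, contrary to the maximality of $T$.
\end{proof}

\section{Examples}\label{S_ex}

\begin{example}[The annulus]
Let $n=1$, $c_1\equiv0$ and $r:=r_1\in AC^d$. The Laurent expansions at the two circles coincide, and the equation $\dot c_1=0$ is~\eqref{EQ_Rj} with $\nu=1$. So for each $\nu\ge1$, relations \eqref{EQ_R0} and \eqref{EQ_Rj} form a linear system for two coefficients. Solving it, we can write Theorem~\ref{TH_circ} in terms of the Villat kernel $K_r(z)=1+2\sum_{\nu\ge1}(z^\nu-r^{2\nu}z^{-\nu})/(1-r^{2\nu})$:
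\begin{gather*}
\frac{G(z,t)}z=ib(t)-\int_\UC K_r(z/\xi)\,dm_0^t(\xi)+\frac1r\int_\UC\big(K_r(r\xi/z)-1\big)\,dm_1^t(\xi),\\
\dot r=-r\,m_0^t(\UC)-m_1^t(\UC).
\end{gather*}
The last integral is omitted when $r(t)=0$. For $r>0$ this is \cite[Theorem 5.6]{CDG1}. The same formula covers the degenerate case and the mixed case studied in~\cite{CDG2}. Together with Theorem~\ref{TH_circ_corr}, it shows that the main theorems of~\cite{CDG1} hold under the sole assumption $r\in AC^d$. For instance, $r(t)=\max\{0,(1-t)/2\}$ is now allowed for every $d$, although $1/\log r\notin AC^d$ for $d>1$.
\end{example}

\begin{example}[Sharpness of the exponent]
Let $1<d\le+\infty$. We construct a non-increasing positive $r\in\bigcap_{q<d}AC^q$ and an evolution family of order $d$ over the annuli $\{r(t)<|z|<1\}$ whose vector field is not of order $d$.

For $m\ge1$ put $z_m:=\frac12\exp(i2^{-m})$ and
$$
Z_m:=\{|z|<1/16\}\cup\{0<|z|<3/4:\ |\arg z-2^{-m}|<2^{-m-3}\}.
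$$
By Runge's theorem there is a polynomial $f_m$ in $1/z$ with $|f_m|\le2^{-m}$ outside $Z_m$ and $|f_m(z_m)|\ge m+1$. The function $h_m(z):=f_m(z)-\overline{f_m(1/\bar z)}$ is purely imaginary on $\UC$. Let $M_m\ge1$ be the maximum of $|h_m|$ on $\{1/16\le|z|\le2\}$. Take $q_m\in[1,d)$ increasing to $d$. Choose $\varepsilon_m\in(0,1)$ so small that, with $\beta_m:=\varepsilon_m^{-1/d}$,
$$
\varepsilon_m(\beta_mM_m)^{q_m}\le2^{-m-5}.
$$
On the disjoint intervals $I_m:=[2^{-m},2^{-m}+\varepsilon_m]$ set $G(z,t):=\beta_mzh_m(z)$ and $\dot r/r:=-\beta_mM_m$. Elsewhere set $G:=0$ and $\dot r:=0$, and let $r(0):=1/4$. Then $r>1/8$, and $r\in AC^q$ for all $q<d$.

The field $G$ is of order $1$. It is semicomplete, because $|w|/r$ does not decrease along solutions and $\Re h_m(z)\le CM_m(1-|z|)$ for $1/8\le|z|\le1$. It is not of order $d$, because $|z_m|=1/2$ and $\|G(z_m,\cdot)\|_{L^d(I_m)}\ge m/2$.

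On the other hand, up to the time $\max I_m$ the argument of a solution changes by at most $2^{-m-4}$. Hence $\varphi_{s,t}(z)\notin Z_m$ for $t\in I_m$ and $s\le t$, unless $|\arg z-2^{-m}|<2^{-m-2}$. For a given $z$ the latter happens for at most one $m$. So EF3 holds with $k_z$ equal to the sum of a bounded function and $\sum_m2^{1-m}\beta_m\chi_{I_m}\in L^d$. Thus the evolution family is of order $d$.

This system is expanding, hence admissible. So the example also shows that the assumption on the order of the system in Theorem~\ref{TH_corr} cannot be dropped.
\end{example}

\section{Comments on the methods}\label{S_comm}

Several ingredients come from earlier work. The framework of Section~\ref{S_ODE} and the use of two trajectories on the universal covering are taken from~\cite{CDG1}. On a fixed complete hyperbolic manifold, infinitesimal generators are known to be characterized by contraction of the Kobayashi distance, see Arosio and Bracci~\cite{AB}; the proof of Theorem~\ref{TH_char} carries this idea over to a moving metric. The relation between positive eigenfunctions of the hyperbolic Laplacian and conformal measures belongs to Patterson\,--\,Sullivan theory, see~\cite{Sul}. Condition~\eqref{EQ_per} is a counterpart of the equations for deck transformations in~\cite{Tsai,Yan}. The series~\eqref{EQ_kernel} are of the type used by Bers~\cite{Bers}. Solving boundary problems in circular domains by successive reflections is a classical method, see~\cite{MR}.

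The free parametrization in Theorem~\ref{TH_param} is proved only in finite connectivity. In infinite connectivity, Theorems~\ref{TH_char}, \ref{TH_int} and~\ref{TH_corr} describe the evolution families over a given admissible system, but we do not construct the system from driving data. The non-hyperbolic domains $\C$ and $\C\setminus\{c\}$ are not considered.

\end{document}
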